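\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{{\rm d}}
\newcommand{\ii}{{\rm i}}
\newcommand{\rs}{{\rm s}}
\newcommand{\rw}{{\rm w}}
\newcommand{\rel}{{\rm rel}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Conical Shocks past Cones of Large Variation]{Global Existence and Asymptotic Stability of Conical Shocks in Steady Hypersonic Potential Flows past Lipschitz Cones of Arbitrarily Large Variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study steady axisymmetric potential flow with adiabatic exponent $1\le\gamma<3$ past an infinite Lipschitz cone. The inclination of the generating curve may be any function of bounded variation with values in a compact subset of $(0,\theta_\gamma)$, where $\cos^2\theta_\gamma=2(\gamma-1)/(\gamma+1)$. For an isothermal gas this is the whole range $(0,\pi/2)$. Neither the total variation nor the corners are assumed to be small. For every sufficiently large Mach number we construct a global $BV$ entropy solution with an attached leading shock. We show that it obeys the tangent-cone rule away from the corners, and that it converges far downstream to the Taylor--Maccoll flow past the limiting cone. The proof rests on exact inequalities for the shock polar. They imply that no interaction of waves, however strong, increases the variation of the flow angle, and that a rarefaction wave loses a definite fraction of its strength whenever a shock reflects it. In the thin shock layer this loss dominates the geometric source term.
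\end{abstract}

\keywords{Conical shocks, hypersonic flow, Lipschitz cones, large data, entropy solutions, Glimm scheme, shock polar, relative entropy, asymptotic stability}
\subjclass[2020]{35L65, 35L67, 35B40, 76J20, 76K05, 76N10}
\maketitle

\section{Introduction}

This paper deals with steady supersonic flow past a pointed body of revolution that is far from any straight cone. For a straight cone of moderate angle, the flow is the self-similar solution of Taylor and Maccoll, which has a conical shock attached to the vertex \cite{CF,TM}. The existing $BV$ theory perturbs this solution. It does not cover even a double cone with a corner of fixed size. Such a corner emits a strong shock or a strong rarefaction wave, which is then reflected indefinitely between the body and the leading shock. Our purpose is to remove the smallness assumption on the body.

Let $x$ be the coordinate along the axis and $y$ the distance from it. The velocity $U=(u,v)$ and the density $\rho$ satisfy
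\begin{equation}\label{eq:pde}
\partial_x(\rho u)+\partial_y(\rho v)=-\frac{\rho v}{y},\qquad \partial_xv-\partial_yu=0.
\end{equation}
We normalize the incoming flow by $U_\infty=(1,0)$ and $\rho_\infty=1$, and denote its Mach number by $M_\infty$. With $q=|U|$, the Bernoulli law and the sound speed are
\begin{equation}\label{eq:bern}
\frac{q^2}{2}+\frac{\rho^{\gamma-1}-1}{(\gamma-1)M_\infty^2}=\frac12,\qquad c^2=\frac{\rho^{\gamma-1}}{M_\infty^2},
\end{equation}
where $(\rho^{\gamma-1}-1)/(\gamma-1)$ means $\ln\rho$ if $\gamma=1$. The body is generated by a curve $y=b(x)$, and the flow occupies $\Omega=\{x>0,\ y>b(x)\}$. We make two assumptions.

\begin{enumerate}
\item[$(\mathbf H_1)$] $1\le\gamma<3$.
\item[$(\mathbf H_2)$] $b(x)=\int_0^x\tan\theta_b$, where $\theta_b$ is right-continuous, has finite total variation on $[0,\infty)$, and satisfies
\[
0<\theta_-:=\inf\theta_b\le\theta_+:=\sup\theta_b<\theta_\gamma:=\arccos\sqrt{\frac{2(\gamma-1)}{\gamma+1}}.
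\]
\end{enumerate}
Thus $\theta_1=90^\circ$, $\theta_{7/5}\approx54.7^\circ$, and $\theta_{5/3}=45^\circ$. The Cauchy and boundary conditions are
\begin{equation}\label{eq:bc}
U|_{x=0}=U_\infty,\qquad (v-b'u)|_{y=b(x)}=0.
\end{equation}

\begin{definition}\label{def:sol}
A function $U\in(L^\infty\cap BV_{\rm loc})(\Omega)$, equal to $U_\infty$ near $\{x=0,\ y>0\}$, is an \emph{entropy solution} of \eqref{eq:pde}--\eqref{eq:bc} if the following hold.

(i) $\partial_xv=\partial_yu$ in $\mathcal D'(\Omega)$, and for all $\zeta\in C_c^\infty(\R^2)$,
\[
\iint_\Omega y\rho\,U\cdot\nabla\zeta\,\dd x\dd y+\int_0^\infty y\,\zeta(0,y)\,\dd y=0.
\]

(ii) At $\mathcal H^1$-almost every jump point of $U$, the density increases in the flow direction.
\end{definition}

For supersonic states, (ii) is the Lax shock condition; see \S\ref{sec:hom}. The small parameter in our result is
\[
\eps:=\big(\rho|_{q=\cos(\theta_-/2)}\big)^{-1/4}.
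\]
It equals $\exp(-\frac18M_\infty^2\sin^2\frac{\theta_-}2)$ if $\gamma=1$, and it is of order $M_\infty^{-1/(2\gamma-2)}$ if $\gamma>1$.

\begin{theorem}[Main theorem]\label{thm:main}
Assume $(\mathbf H_1)$--$(\mathbf H_2)$. There are constants $M_0$ and $C$, depending only on $\gamma$ and $b$, such that the following hold for every $M_\infty\ge M_0$.

{\rm (i) (Global existence).} Problem \eqref{eq:pde}--\eqref{eq:bc} has an everywhere supersonic entropy solution with a Lipschitz leading shock $y=\chi(x)$ satisfying
\[
b(x)<\chi(x)\le b(x)+C\eps^4x\qquad\text{for }x>0.
\]
Above the shock $U=U_\infty$, and below it $\rho\ge\eps^{-4}$. The total variation of $U$ along almost every equipotential curve is at most $C$.

{\rm (ii) (Tangent-cone rule).} Almost everywhere in the layer $b(x)<y<\chi(x)$,
\[
\Big|U(x,y)-\frac{(1,b'(x))}{1+b'(x)^2}\Big|\le C\Big(\eps+T.V.\big\{\theta_b;[(1-\eps)x,(1+\eps)x]\big\}\Big).
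\]

{\rm (iii) (Asymptotic behavior).} Let $\theta^\infty=\lim_{x\to\infty}\theta_b(x)$. There is a supersonic Taylor--Maccoll flow $U_{\rm TM}(y/x)$ past the cone $y=x\tan\theta^\infty$, with the same incoming flow and with shock $y=s_\infty x$, such that $\chi(x)/x\to s_\infty$ as $x\to\infty$ and
\[
U(Rx,Ry)\to U_{\rm TM}(y/x)\qquad\text{as }R\to\infty
\]
in $L^p_{\rm loc}(\{x>0,\ y>x\tan\theta^\infty\})$ for every $p<\infty$.
\end{theorem}

Global $BV$ solutions past perturbed cones were first constructed by Lien--Liu \cite{LL}, for a small opening angle and a weak leading shock. Wang--Zhang \cite{WZ} treated potential flow with $1<\gamma<3$ and a strong leading shock. Chen--Kuang--Zhang \cite{CKZ}, whose paper is our starting point, settled the isothermal case and determined the asymptotic behavior. Chen--Pu--Zhang \cite{CPZ} solved the inverse problem with prescribed surface pressure. These papers require both a large Mach number and data of small total variation. In \cite{CKZ} the variation carries the weight $1+|b|$, and the cone is straight near its vertex. For smooth perturbations of a straight cone, see \cite{CXY,CY,HZ,LWY}.

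The closest large-data results concern planar flow. Kuang--Xiang--Zhang \cite{KXZ} obtained $BV$ solutions past slender wedges for $\gamma$ near $1$. Their data are large in the hypersonic similarity variables, in which flow angles are of order $M_\infty^{-1}$. Hu--Qu \cite{HQ} allowed wedges of large curvature at large Mach number. Their walls are $C^2$, and there are no shocks behind the leading one.

For an isothermal gas, Theorem \ref{thm:main} keeps only the large Mach number hypothesis of \cite{CKZ}. It allows any $BV$ inclination that stays away from $0$ and $\pi/2$, with corners of any size and sign. Its limits are as follows. The number $M_0$ depends on the body. For $\gamma>1$, the angle $\theta_\gamma$ is below the limiting sonic angle. The convergence in (iii) is in the mean, whereas it is uniform in the small-data theorem of \cite{CKZ}. We do not address uniqueness.

There are two main difficulties. First, the interacting waves are strong, so Glimm's interaction potential \cite{Glimm} is of no use. We measure a wave by the angle through which it turns the flow. For local Mach numbers $M^2\ge4/(3-\gamma)$, we prove exact inequalities for the shock polar (Lemma \ref{lem:polar}), which show that the total strengths of rarefaction waves and of shocks cannot increase in an interaction. The use of the global geometry of shock curves goes back to Nishida \cite{Nishida}, Bakhvalov \cite{Bakh}, and Nishida--Smoller \cite{NS}. The same threshold for $M$, and one-sided bounds for the Riemann invariants like those in Lemma \ref{lem:max}, occur in Chen--Slemrod--Wang \cite{CSW}.

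Second, the wall and the source term keep creating waves, and these must not accumulate. We show that a shock reflects a rarefaction wave with a coefficient at most $\mu<1$. For $\gamma=1$ the gap $1-\mu$ is only of order $M_\infty^{-1}$, as found for weak waves in \cite{CKZ}. However, the layer is so thin that a wave is reflected very many times over a short distance. Thinness is exploited for smooth flows in \cite{HQ,HZ}. To count reflections in a discontinuous flow, we run the Glimm scheme with the potential and the stream function as coordinates. In these coordinates, all waves of one family move toward the body and all waves of the other family move away from it.

Section \ref{sec:hom} contains the inequalities for the shock polar. Sections \ref{sec:range} and \ref{sec:riem} describe the states in the layer and the Riemann solutions. The scheme is defined in \S\ref{sec:scheme}, and the interaction estimates are proved in \S\ref{sec:local}. Parts (i)--(ii) of Theorem \ref{thm:main} are proved in \S\ref{sec:glob}, and part (iii) in \S\ref{sec:asym}.

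\section{Homogeneous System}\label{sec:hom}

Write $u+\ii v=qe^{\ii\theta}$, $Q=q^2$, and $M=q/c$. By \eqref{eq:bern},
\begin{equation}\label{eq:drho}
\frac{\dd\rho}{\dd Q}=-\frac{\rho}{2c^2},\qquad \frac{\dd c^2}{\dd Q}=-\frac{\gamma-1}2.
\end{equation}
For supersonic states, let $\tau=(M^2-1)^{-1/2}$ and let $\nu$ be the Prandtl--Meyer function, so that
\begin{equation}\label{eq:nu}
\dd\ln q=\tau\,\dd\nu,\qquad \dd\ln(\rho q)=-\tau^{-1}\dd\nu.
\end{equation}
Both $\rho$ and $\tau$ are decreasing in $\nu$. We identify a state with $(\theta,\nu)$; in particular, $U_\infty$ is $(0,\nu_\infty)$.

Define $\vp$ and $\psi$ by $\dd\vp=u\,\dd x+v\,\dd y$ and $\dd\psi=y\rho(u\,\dd y-v\,\dd x)$. Then $z=x+\ii y$ satisfies
\begin{equation}\label{eq:z}
z_\vp=f:=\frac{e^{\ii\theta}}q,\qquad yz_\psi=g:=\frac{\ii e^{\ii\theta}}{\rho q}.
\end{equation}
It follows that
\begin{equation}\label{eq:lag}
g_\vp-yf_\psi=\frac Gy,\qquad \Big(\frac{y^2}2\Big)_\psi=\im g,\qquad\text{where }G:=g\im f.
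\end{equation}
We solve \eqref{eq:lag} with $\vp$ as time, and justify the return to $(x,y)$ in \S\ref{sec:conv}. The body is $\psi=0$, and ``left'' always means smaller $\psi$.

For a constant $y>0$, smooth solutions of the homogeneous system
\begin{equation}\label{eq:hom}
g_\vp-yf_\psi=0
\end{equation}
satisfy $\theta_\vp=y\rho\tau\nu_\psi$ and $\nu_\vp=y\rho\tau\theta_\psi$. The two families are genuinely nonlinear, with speeds $-y\rho\tau$ and $y\rho\tau$. Put $r^\pm=\nu\pm\theta$. Then $r^-$ is constant in a $1$-rarefaction wave, $r^+$ is constant in a $2$-rarefaction wave, and in both cases $\nu$ increases from front to back.

Consider a jump of speed $y\lambda$ between distinct supersonic states $U_1,U_2$. The Rankine--Hugoniot condition says that $f+\lambda g$ is the same on both sides. This vector is tangent to the jump in the physical plane. Equivalently, the tangential velocity $T$ and the normal mass flux $\rho_in_i$ are the same on both sides, and $|\lambda|=\rho_in_i/T$. We may assume $q_1>q_2$. With $V=\rho^{-2}$, these relations give
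\begin{equation}\label{eq:normal}
n_i^2=V_i\,\frac{Q_1-Q_2}{V_1-V_2},\qquad T^2=Q_i-n_i^2 .
\end{equation}
Since $V'=V/c^2$, the function $V(Q)$ is strictly convex. Hence $n_1>c_1$ and $n_2<c_2$. In particular $T^2>0$, so such a jump exists for any supersonic speeds $q_1>q_2$. Set
\[
\sigma_i=\tan\beta_i=n_i/T,\qquad D(\nu_1,\nu_2)=\beta_1-\beta_2>0,\qquad D(\nu,\nu)=0.
\]
Then $\theta_2-\theta_1=D\operatorname{sgn}\lambda$, and
\begin{equation}\label{eq:lax}
\rho_1\tau_1<\rho_1\sigma_1=|\lambda|=\rho_2\sigma_2<\rho_2\tau_2 .
\end{equation}
We call the jump a \emph{shock} if $U_1$ lies on the side of smaller $\vp$. By \eqref{eq:lax}, this is the Lax condition.

\begin{lemma}\label{lem:polar}
Let $\nu_\infty\ge\nu_1>\nu_2$ and $M_2^2\ge4/(3-\gamma)$. Then $\sigma_1\le\sqrt2/q_2$, and:

{\rm (a)} $\frac13q_2\tau_1\le\partial_1D\le-\partial_2D\le1$ and $-\partial_2D\ge\frac13q_2\tau_2$;

{\rm (b)} $|\partial_1D+\partial_2D|\le(\tau_2-\tau_1)/\tau_1$;

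{\rm (c)} $-\partial_2D$ is nonincreasing in $\nu_1$.
\end{lemma}

\begin{proof}
1. Take logarithmic differentials of $q_1\cos\beta_1=q_2\cos\beta_2$ and $\rho_1q_1\sin\beta_1=\rho_2q_2\sin\beta_2$. By \eqref{eq:nu},
\[
\sigma_1\dd\beta_1-\sigma_2\dd\beta_2=\tau_1\dd\nu_1-\tau_2\dd\nu_2,\qquad
\sigma_2\dd\beta_1-\sigma_1\dd\beta_2=\sigma_1\sigma_2\Big(\frac{\dd\nu_1}{\tau_1}-\frac{\dd\nu_2}{\tau_2}\Big).
\]
Adding these identities gives
\begin{equation}\label{eq:Gamma}
\partial_1D=\Gamma(\tau_1),\qquad-\partial_2D=\Gamma(\tau_2),\qquad
\Gamma(\tau):=\frac{\tau^2+\sigma_1\sigma_2}{\tau(\sigma_1+\sigma_2)}.
\end{equation}

2. Regard $w=\tau/\rho$ as a function of $Q$. From \eqref{eq:drho},
\[
(\rho^2Q)'=-w^{-2},\qquad(\ln w)'=\frac{3-\gamma}{4c^2}-\frac{\gamma+1}{4(Q-c^2)}.
\]
The last expression increases with $Q$, and is nonnegative exactly when $M^2\ge4/(3-\gamma)$. Thus $w$ is increasing and convex on $[Q_2,Q_1]$. Let $\bar w^{-2}$ be the mean of $w^{-2}$ on this interval. Since
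\[
\rho_2^2Q_2-\rho_1^2Q_1=(\rho_2^2-\rho_1^2)T^2,\qquad Q_1-Q_2=(\rho_2^2-\rho_1^2)\,n_1^2/\rho_2^2,
\]
we have $\sigma_1=\rho_2\bar w$ and $\sigma_2=\rho_1\bar w$. Monotonicity gives $\bar w\ge w_2$. By convexity, $w$ lies below its affine interpolant, whose inverse square has mean $1/(w_1w_2)$. Hence $\bar w^2\le w_1w_2$. Together with \eqref{eq:lax}, this shows
\begin{equation}\label{eq:key}
\sigma_2<\tau_2\le\sigma_1,\qquad\sigma_1\sigma_2\le\tau_1\tau_2 .
\end{equation}

3. Since $M_2^2\ge2$, we have $\sigma_2<\tau_2\le1$. Therefore $\sigma_1\le1/\cos\beta_1=q_1/(q_2\cos\beta_2)\le\sqrt2/q_2$, and $\Gamma(\tau)\ge\tau/(2\sigma_1)\ge q_2\tau/3$. The rest of (a) and (b) follows from \eqref{eq:key} and
\[
1-\Gamma(\tau)=\frac{(\sigma_1-\tau)(\tau-\sigma_2)}{\tau(\sigma_1+\sigma_2)},\qquad
\Gamma(\tau_2)-\Gamma(\tau_1)=\frac{\tau_2-\tau_1}{\sigma_1+\sigma_2}\Big(1-\frac{\sigma_1\sigma_2}{\tau_1\tau_2}\Big).
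\]

4. Fix $\nu_2$ and increase $\nu_1$. Then $\sigma_1=\rho_2\bar w$ increases, while $n_2$ and $\sigma_2$ decrease by \eqref{eq:normal}. The derivatives of $\Gamma(\tau_2)$ with respect to $\sigma_1$ and $\sigma_2$ have the signs of $\sigma_2^2-\tau_2^2\le0$ and $\sigma_1^2-\tau_2^2\ge0$. This proves (c).
\end{proof}

Integrating (c) and (a), we obtain, for arguments in the range of the lemma,
\begin{align}
D(\nu_0,\nu_2)&\le D(\nu_0,\nu_1)+D(\nu_1,\nu_2)&&\text{if }\nu_0\ge\nu_1\ge\nu_2,\label{eq:tri}\\
D(\nu_1+a,\nu_2+a)&\le D(\nu_1,\nu_2)&&\text{if }a\ge0.\label{eq:shift}
\end{align}

An entropy pair $(H,\Phi)$ for \eqref{eq:hom} is defined by $\nabla_gH\cdot\dd f=\dd\Phi$. The next lemma is Lax's argument \cite{Lax}.

\begin{lemma}\label{lem:ent}
Suppose that $H$ is strictly convex on a convex subset of the $g$-plane containing the shock curve from $U_1$ to $U_2$. Then the measure $H_\vp-y\Phi_\psi$ on the jump is negative if the jump is a shock, and positive otherwise.
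\end{lemma}

\begin{proof}
Let $[\cdot]$ denote the value at $U_2$ minus the value at $U_1$. On a shock the measure has density $y\operatorname{sgn}(\lambda)\,\Pi$ with respect to $\dd\vp$, where $\Pi=\lambda[H]+[\Phi]$. On the reversed jump it has the opposite density. Fix $U_1$ and let $\nu_2$ decrease from $\nu_1$. By \eqref{eq:normal}, $n_1$ and hence $|\lambda|$ increase strictly. Differentiating $\lambda[g]+[f]=0$ along the curve gives
\[
\Pi'=-\lambda'\big(H(g_1)-H(g_2)-\nabla H(g_2)\cdot(g_1-g_2)\big).
\]
Since $\Pi=0$ at the start, $\operatorname{sgn}(\lambda)\Pi<0$.
\end{proof}

Let $H_1$ be the radial function with $\dd H_1/\dd|g|=q$. Then $\nabla H_1=\ii qe^{\ii\theta}$, and its flux is $\Phi_1=\theta$. Since $q$ increases with $|g|$, the restriction of $H_1$ to any compact range of supersonic speeds extends to a strictly convex function on $\mathbb C$. Thus Lemma \ref{lem:ent} applies to $H_1$ for jumps of any size.

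\section{Properties of the States in the Shock Layer}\label{sec:range}

Set
\[
q_+=\cos\frac{\theta_-}2,\qquad q_-=\cos\frac{\theta_++\theta_\gamma}2,\qquad I=[\nu_-,\nu_+]:=[\nu(q_-),\nu(q_+)].
\]
Let $\Lambda=M_\infty$ if $\gamma=1$, and $\Lambda=1$ if $\gamma>1$. From now on, $C$ denotes constants depending only on $\gamma$ and $\theta_\pm$, and $C_*$ denotes quantities of the form $C\Lambda^C$. For every $a>0$,
\begin{equation}\label{eq:small}
C_*\eps^a\to0\qquad\text{as }M_\infty\to\infty .
\end{equation}
We always take $M_\infty$ large. The shock polar of the incoming flow is the curve $\theta=\eta(\nu):=D(\nu_\infty,\nu)$.

\begin{lemma}\label{lem:range}
On $I$ we have $M^2\ge4/(3-\gamma)$, $\rho\ge\eps^{-4}$, and
\[
C^{-1}\le\Lambda\tau\le C,\qquad|\cos\eta-q|\le C\eps^4,\qquad-\eta'\le C/\Lambda.
\]
Moreover, $|I|\le C\Lambda$.
\end{lemma}

\begin{proof}
If $\gamma=1$, then $M=qM_\infty$. If $\gamma>1$, then $M^2\to2q^2/((\gamma-1)(1-q^2))$ uniformly on $[q_-,q_+]$, and this limit exceeds $4/(3-\gamma)$ exactly when $q>\cos\theta_\gamma$. This gives the bounds for $M$, $\tau$, and $|I|$. The bound for $\rho$ is the definition of $\eps$.

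The jump relations imply $(U_\infty-U)\cdot(U_\infty-\rho U)=0$, that is, $\cos\eta=(1+\rho q^2)/((1+\rho)q)$. Hence $|\cos\eta-q|\le C\eps^4$. For this shock, $\sigma_1\ge\tan\eta\ge1/C$ and $\sigma_2=\sigma_1/\rho\le C\eps^4$. By \eqref{eq:Gamma}, $-\eta'\le\tau/\sigma_1+\sigma_2/\tau\le C/\Lambda$.
\end{proof}

We fix the constants
\[
\kappa=\tfrac13q_-\tau(\nu_+)\ge\frac1{C\Lambda},\qquad\mu=\frac{1-\kappa}{1+\kappa}\in(0,1).
\]
By Lemma \ref{lem:polar}, $\kappa\le\partial_1D\le-\partial_2D\le1$ for arguments in $I$, and $\kappa\le-\eta'\le1$ on $I$.

\section{Riemann Solutions for the Homogeneous System}\label{sec:riem}

We do not know in advance that the middle state of a Riemann problem lies in $I$, so we extend the wave curves. Continue $\eta$ from $I$ to $\R$ with slope $-1$, and put $N=\eta^{-1}$ and $W(\nu_\infty,\cdot)=\eta$. For $\nu\in I$, put
\[
W(\nu,\nu')=\begin{cases}\nu-\nu'&\text{if }\nu'\ge\nu,\\ D(\nu,\nu')&\text{if }\nu_-\le\nu'\le\nu,\\ D(\nu,\nu_-)+\nu_--\nu'&\text{if }\nu'\le\nu_-.\end{cases}
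\]
All these functions have slope in $[-1,-\kappa]$ with respect to $\nu'$.

Let $\nu_L\in I$, and let either $\nu_R\in I$ or $U_R=U_\infty$. The \emph{formal solution} of the Riemann problem $(U_L,U_R)$ has the unique middle state $U_M$ with
\begin{equation}\label{eq:riem}
\theta_L-\theta_M=W(\nu_L,\nu_M),\qquad\theta_M-\theta_R=W(\nu_R,\nu_M).
\end{equation}
For the boundary problem with wall angle $\theta_\rw$, the first equation is replaced by $\theta_M=\theta_\rw$, and there is no $1$-wave. If $\nu_M\in I$, the formal solution is an entropy solution of \eqref{eq:hom}. When $U_R=U_\infty$, the $2$-wave is called the \emph{leading shock}. All other waves are called \emph{inner}.

The \emph{strength} of a wave is $|\Delta\theta|$. From left to right, $\theta$ decreases across shocks and increases across rarefaction waves. Across every inner formal wave, the slope bounds and \eqref{eq:tri} give
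\begin{equation}\label{eq:across}
\kappa|\Delta\nu|\le|\Delta\theta|,\qquad|\Delta\eta|\le|\Delta\theta|.
\end{equation}

For a reference angle $\theta_*$, define the \emph{excesses} of a state by
\[
e^\pm=\max\{0,\ r^\pm-(N(\theta_*)\pm\theta_*)\}.
\]

\begin{lemma}\label{lem:max}
{\rm (a)} In a formal solution, $e^-_M\le e^-_L$ if there is a left state, and $e^+_M\le e^+_R$ if $\nu_R\in I$.

{\rm (b)} If $\theta\ge\theta_*$, then $e^-\le e^+$.

{\rm (c)} If $\theta=\eta(\nu)$, then $e^+\le\mu e^-$. Both vanish if also $\theta\ge\theta_*$.

{\rm (d)} Every state satisfies $\eta(\nu)\ge\theta_*-\max\{e^+,e^-\}$.
\end{lemma}

\begin{proof}
Part (a) follows from $W(\nu,\nu')\le\nu-\nu'$ for $\nu\in I$, and (b) from $r^-=r^+-2\theta$. In (c), write $\theta-\theta_*=-k(\nu-N(\theta_*))$ with $k\in[\kappa,1]$. Then $e^\pm=(1\mp k)\max\{0,\nu-N(\theta_*)\}$. Part (d) follows from $2\nu=r^++r^-$ and $|\eta'|\le1$.
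\end{proof}

\section{Construction of Approximate Solutions}\label{sec:scheme}

We use Glimm's scheme, with a fractional step for the source term as in \cite{DH}. Parametrize the generating curve by arclength as $z_b(\ell)$, so that $z_b'=e^{\ii\vartheta(\ell)}$ with $\vartheta$ right-continuous. Fix a small $\vp^0>0$, a mesh size $h$, and a sequence $\omega_n\in(0,1)$. Put
\[
\Delta\vp^n=\vp^{n+1}-\vp^n=\frac h{L\vp^n},\qquad L=\frac{5(\rho\tau)(\nu_-)}{q_-}.
\]

The data at level $n$ are a number $\ell^n$, an integer $K^n\ge1$, and constant states $U_k^n$ on the cells $((k-1)h,kh)$, $k\ge1$. Here $\nu_k^n\in I$ for $k\le K^n$, and $U^n_k=U_\infty$ for $k>K^n$. Let $\theta_\rw^n=\vartheta(\ell^n)$. We start with
\[
\ell^0=\vp^0,\qquad K^0=1,\qquad U_1^0=(\theta^0_\rw,N(\theta_\rw^0)).
\]
At the nodes $\psi=ih$, $0\le i\le K^n$, take the formal Riemann solutions, with wall angle $\theta_\rw^n$ at $i=0$. All states in them other than $U_\infty$ are called \emph{layer states}. Let $A^n$, $B^n$, and $S^n$ be the total strengths of the $1$-rarefaction waves, the $2$-rarefaction waves, and the inner shocks, and let $P^n=A^n+B^n$. If $(\theta_\rs^n,\nu_\rs^n)$ is the state behind the leading shock, then
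\begin{equation}\label{eq:balance}
\theta_\rw^n=\theta_\rs^n+S^n-P^n,\qquad\theta_\rs^n=\eta(\nu_\rs^n).
\end{equation}

We call level $n$ \emph{admissible} if $P^n\le2$ and every layer state satisfies
\[
\theta,\ \eta(\nu)\in\mathcal A:=\big[\tfrac34\theta_-,\ \tfrac14(3\theta_++\theta_\gamma)\big].
\]
By Lemma \ref{lem:range}, $\nu$ then lies in a fixed compact subset of the interior of $I$. Level $0$ is admissible. From an admissible level we pass to the next in four steps.

(i) Define $y^n(\psi)>0$ by $(y^n)^2=(\im z_b(\ell^n))^2+2\int_0^\psi\im g(U^n)$. For $\vp^n\le\vp<\vp^{n+1}$, let $U^h$ consist of the Riemann solutions of \eqref{eq:hom}, with $y=y^n(ih)$ at the $i$-th node.

(ii) Put $\tilde U_k=U^h(\vp^{n+1}-,(k-1+\omega_n)h)$. Let $K^{n+1}$ be the number of cells with $\tilde U_k\ne U_\infty$.

(iii) For $k\le K^{n+1}$, put
\[
\theta_k^{n+1}=\tilde\theta_k,\qquad\nu_k^{n+1}=\tilde\nu_k+\frac{\Delta\vp^n}{y^n((k-1)h)}\Big(\frac{\tau\sin\theta}q\Big)(\tilde U_k).
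\]
By \eqref{eq:nu}, this is an Euler step for $g_\vp=G/y$. It keeps $\nu_k^{n+1}$ in $I$ when $h$ is small.

(iv) Put $\ell^{n+1}=\ell^n+\Delta\vp^n/q_\rw^n$, where $q_\rw^n$ is the speed of the state at the wall.

Define $p_1,p_2\in(0,\frac12)$ by $p_1L=(\rho\tau)(\nu_+)\sin\theta_-$ and $p_2L=4/q_-^2$. A step is \emph{outward} if $\omega_n<p_1$, and \emph{inward} if $\omega_n>1-p_1$. We shall require
\begin{equation}\label{eq:R1}
h\big(1+\#\{n'<n:\omega_{n'}<p_2\}\big)\le3(\vp^n/q_-)^2 .
\end{equation}

\begin{lemma}\label{lem:geom}
As long as the levels are admissible and \eqref{eq:R1} holds,
\[
\vp^n\le\ell^n\le\frac{\vp^n}{q_-},\qquad hK^n\le3\Big(\frac{\vp^n}{q_-}\Big)^2,\qquad
\vp^n\sin\theta_-\le y^n\le\frac{2\vp^n}{q_-}\ \text{ on }[0,hK^n].
\]
During one step, every inner wave travels a distance between $p_1h$ and $2h/5$, and the leading shock travels less than $p_2h$.
\end{lemma}

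\begin{proof}
The first bound follows from (iv). By induction, the leading shock has changed node only in steps with $\omega_{n'}<p_2$, so \eqref{eq:R1} gives the second. The third follows because $0<\im g\le C\eps^4$ in the layer. By \eqref{eq:lax}, the absolute speed of an inner wave lies between $y(\rho\tau)(\nu_+)$ and $y(\rho\tau)(\nu_-)$. The speed of the leading shock is $y\sigma_1\le\sqrt2\,y/q_-$.
\end{proof}

We assign the waves between two consecutive sample points to the node between these points, and the waves to the left of the first sample point to the node $0$. A rarefaction wave may be split in this process. Each piece stays at its node or moves by one node in its direction of propagation. In an outward step all inner $2$-waves move, and in an inward step all $1$-waves move.

Let $X_m=\vp^0(1+\eps^2)^m$. We call $J_m=[X_m,X_{m+1})$ a \emph{block}, and cut it into $2\lceil1/\eps\rceil$ equal \emph{parts}. Step $n$ belongs to the block and the part that contain $\vp^n$. Put $\bar K_m=\lceil4X_m^2/(q_-^2h)\rceil$. Under \eqref{eq:R1}, $K^n<\bar K_m$ from the first to the last level of $J_m$.

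\begin{lemma}\label{lem:equi}
Fix $\vp^0$, an endpoint $X$ of a block, and an equidistributed sequence $(\omega_n)$. For small $h$, condition \eqref{eq:R1} holds up to the first level beyond $X$. Moreover, each part of each block $J_m\subset[\vp^0,X]$ contains at least $\bar K_m$ inward steps and at least $\bar K_m$ outward steps.
\end{lemma}

\begin{proof}
We have $(\vp^{n+1})^2-(\vp^n)^2=2h/L+O(h^2)$. Hence, for an interval $\mathcal I\subset(0,1)$,
\begin{equation}\label{eq:count}
h\,\#\{n:\vp^n<\vp,\ \omega_n\in\mathcal I\}\to\tfrac12|\mathcal I|L\big(\vp^2-(\vp^0)^2\big)
\end{equation}
locally uniformly in $\vp\ge\vp^0$ as $h\to0$. This gives \eqref{eq:R1}. A part has length at least $\eps^3X_m/4$, and $p_1L\ge\eps^{-4}/(C\Lambda)$. So it contains at least $X_m^2/(C\Lambda\eps h)$ steps of each kind. By \eqref{eq:small}, this exceeds $\bar K_m$.
\end{proof}

\section{Local Interaction Estimates}\label{sec:local}

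A \emph{chain} from $U_L$ to $U_R$ is a finite sequence of adjacent shocks and rarefaction waves, with the families in any order, all of whose states have $\nu\in I$. Let $A,B,S$ be the total strengths of its $1$-rarefaction waves, $2$-rarefaction waves, and shocks. Thus $\theta_L-\theta_R=S-A-B$. We write $A',B',S'$ for the same quantities for the inner waves of a formal Riemann solution.

\begin{lemma}\label{lem:int}
Consider a chain from $U_L$ to $U_R$.

{\rm (i) (Interior).} For the problem $(U_L,U_R)$ and any weights $w_1,w_2\in[\mu,1]$,
\[
w_1A'+w_2B'\le w_1A+w_2B,\qquad S'\le S,\qquad A'+S'/\kappa\le A+S/\kappa.
\]

{\rm (ii) (Leading shock).} If $\theta_R=\eta(\nu_R)$, then for the problem $(U_L,U_\infty)$,
\[
A'\le A+\mu B,\qquad S'\le S,\qquad-\nu_M+A'+S'/\kappa\le-\nu_R+A+S/\kappa .
\]

{\rm (iii) (Wall).} For the boundary problem with angle $\theta_\rw$ and right state $U_R$,
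\[
B'\le A+B+\max\{0,\theta_L-\theta_\rw\},\qquad S'\le S+\max\{0,\theta_\rw-\theta_L\}.
\]
\end{lemma}

\begin{proof}
Part (iii) follows from $S'-B'=\theta_\rw-\theta_L+S-A-B$ and $S'B'=0$. We prove (i) and (ii) in three steps.

1. Let $U_0=U_R$ in case (i) and $U_0=U_\infty$ in case (ii), and let $\hat\nu=\min\{\nu_0,\nu_+\}$. Define $\Psi(\nu)=W(\nu_0,\nu)$ for $\nu\le\hat\nu$, and continue it with slope $-\kappa$ for $\nu\ge\hat\nu$. Then $\Psi'\le-\kappa$ and $\Psi\ge W(\nu_0,\cdot)$.

Traverse the chain from right to left. Let $(\theta,\nu)$ be the current state, and let $a$ be the value of $A+\mu B$ for the waves already crossed. We claim that
\begin{equation}\label{eq:path}
\theta-\theta_0+a\ge\Psi(\nu+a).
\end{equation}
At $U_R$ there is equality. We check the four kinds of waves.

Across a $1$-rarefaction wave, $\theta+a$ and $\nu+a$ are unchanged. Across a $1$-shock, $\theta$ and $\nu$ both increase. Across a $2$-rarefaction wave of strength $d$, the left side of \eqref{eq:path} decreases by $(1-\mu)d$, and the right side decreases by at least $\kappa(1+\mu)d=(1-\mu)d$.

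Across a $2$-shock, $\nu$ drops to some $\nu'$ and $\theta$ increases by $D(\nu,\nu')$. We need
\[
\Psi(\nu'+a)-\Psi(\nu+a)\le D(\nu,\nu').
\]
If $\nu'+a\ge\hat\nu$, the left side is $\kappa(\nu-\nu')$, and we are done. Otherwise let $\nu''=\min\{\nu,\hat\nu-a\}>\nu'$. By \eqref{eq:tri}, \eqref{eq:shift}, and $\partial_1D\ge\kappa$,
\begin{align*}
\Psi(\nu'+a)-\Psi(\nu''+a)&\le D(\nu''+a,\nu'+a)\le D(\nu'',\nu'),\\
\Psi(\nu''+a)-\Psi(\nu+a)&=\kappa(\nu-\nu'')\le D(\nu,\nu')-D(\nu'',\nu').
\end{align*}
This proves \eqref{eq:path}.

By \eqref{eq:riem}, $A'$ is the least $a\ge0$ such that
\begin{equation}\label{eq:least}
-a+W(\nu_0,\nu_L+a)\le\theta_L-\theta_0 .
\end{equation}
So \eqref{eq:path} at $U_L$ gives $A'\le A+\mu B$ in both cases. The reflection $(\theta,\psi)\mapsto(-\theta,-\psi)$ exchanges the two families and the two ends of the chain. It gives $B'\le B+\mu A$ in case (i). It also turns \eqref{eq:path} into the following inequality, valid for every chain:
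\begin{equation}\label{eq:mirror}
W(\nu_L,\nu_R+B+\mu A)\le\theta_L-\theta_R+B+\mu A\le S.
\end{equation}

2. In case (i), we show that $A'+\mu B'\le a:=A+\mu B$. If $A'B'=0$, this follows from Step 1. Otherwise $\theta_L-\theta_R=-A'-B'$ and $\nu_R-\nu_L=A'-B'$. Since $\Psi(\nu)\ge\kappa(\nu_R-\nu)$, inequality \eqref{eq:path} gives
\[
a-A'-B'\ge\kappa(A'-B'-a),
\]
which is the assertion. By reflection, $\mu A'+B'\le\mu A+B$. Nonnegative combinations of these two inequalities give all weights in $[\mu,1]$. Finally, $S'-S=(A'-A)+(B'-B)$. The last two inequalities of (i) therefore correspond to the weights $(1,1)$ and $(1,1/(1+\kappa))$.

3. In case (ii), suppose that $S'>S$. Then $\theta_R-\theta_M=S'-S+A+B>B+\mu A$. Both $U_R$ and $U_M$ lie on the graph of $\eta$, so $\nu_M>\nu_R+B+\mu A$. By \eqref{eq:mirror}, $S'=W(\nu_L,\nu_M)<S$, a contradiction. Hence $S'\le S$.

It remains to prove the last inequality. If $S'=0$, then $\nu_M-A'=\nu_L\ge\nu_R-A-S/\kappa$ by \eqref{eq:across}. If $S'>0$, then $A'=0$, and the inequality is clear when $\nu_M\ge\nu_R$. When $\nu_M<\nu_R$, we have $\kappa(\nu_R-\nu_M)\le\theta_M-\theta_R\le S-S'$.
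\end{proof}

\begin{lemma}\label{lem:source}
Suppose that the levels up to $n$ are admissible and satisfy \eqref{eq:R1}. Compare the formal solutions for the states $\tilde U_k$ and for the states $U_k^{n+1}$, both with wall angle $\theta_\rw^{n+1}$. The absolute changes of $A',B',S'$, summed over all nodes, are at most $C_*\Delta\vp^n/\vp^n$. The same bound holds for the changes of $\nu_\rs$ and of each $\nu_k$.
\end{lemma}

\begin{proof}
Let $d_k=\nu_k^{n+1}-\tilde\nu_k$. By \eqref{eq:across} and \eqref{eq:balance}, the variation of $(\tilde\theta_k,\tilde\nu_k)$ in the layer is at most $C_*$. Since $y^n$ is monotone and $y^n\ge\vp^n/C$,
\[
\max_k|d_k|+\sum_{k<K^{n+1}}|d_{k+1}-d_k|\le C_*\Delta\vp^n/\vp^n .
\]
Consider an interior node. The left side of \eqref{eq:least} has slope at most $-1$ in $a$. Hence $A'$ changes by at most
\[
\sup_{a\ge0}\big|W(\nu_R+d_R,\nu_L+d_L+a)-W(\nu_R,\nu_L+a)\big|\le|d_L-d_R|+C_*|d_R||\nu_L-\nu_R|.
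\]
Here we used that a common shift of both arguments does not change $W$ on the rarefaction branch, and Lemma \ref{lem:polar}(b) on the shock branch. The same argument applies to $B'$, and $S'=\theta_L-\theta_R+A'+B'$. At the wall the strength does not change. At the leading shock, $|\partial_1W|\le1$ shows that $\nu_M$ changes by at most $|d_L|/\kappa$, and so $A'$ and $S'$ change by at most $C_*|d_L|$. Summing over the nodes gives the result.
\end{proof}

\section{The Glimm-Type Functionals and the Convergence of the Approximate Solutions}\label{sec:glob}

\subsection{Uniform bounds}
In this subsection $(\omega_n)$ and $h$ are as in Lemma \ref{lem:equi}, and we consider steps with $\vp^n<X$. Besides $P$ and $S$, we use the functionals
\[
Z=-\nu_\rs+A+S/\kappa,\qquad E=\max\{e^\pm\text{ over all layer states}\}.
\]
Going inward from the leading shock, $\nu$ decreases only across $1$-rarefaction waves and $2$-shocks. With \eqref{eq:across}, \eqref{eq:balance}, and Lemma \ref{lem:max}(d), this shows that every layer state satisfies
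\begin{equation}\label{eq:slice}
\begin{gathered}
\nu\ge-Z,\qquad\theta_*-E\le\eta(\nu)\le\theta_\rs+S+P=\theta_\rw+2P,\\
\max\{\theta_\rs-P,\ \theta_\rw-S\}\le\theta\le\theta_\rw+P.
\end{gathered}
\end{equation}
These inequalities hold for formal solutions, whether or not the level is admissible.

\begin{proposition}\label{prop:block}
Let $n_1$ be the first level of a block, and let step $n$ belong to this block. Suppose that the levels up to $n$ are admissible. Let $V^+$ and $V^-$ be the total increase and decrease of $\theta_\rw$ between the levels $n_1$ and $n+1$. Let $\theta_*\ge\theta_-$ be a lower bound for $\theta_\rw$ on these levels. Then
\begin{equation}\label{eq:mono}
\begin{aligned}
P^{n+1}&\le P^{n_1}+V^-+\eps,&\qquad S^{n+1}&\le S^{n_1}+V^++\eps,\\
Z^{n+1}&\le Z^{n_1}+V^+/\kappa+\eps,&E^{n+1}&\le E^{n_1}+\eps .
\end{aligned}
\end{equation}
If $n$ is the last step of the block, then
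\begin{equation}\label{eq:decay}
P^{n+1}\le V^-+\eps,\qquad E^{n+1}\le\eps .
\end{equation}
\end{proposition}

\begin{proof}
1. The inner waves assigned to a node form a chain. At the node of the leading shock, this chain ends at the previous state behind that shock. Thus Lemma \ref{lem:int} applies at every node. By Lemma \ref{lem:source}, the source steps of one block contribute at most $C_*\eps^2\le\eps/2$ in total. This proves the bounds for $P$, $S$, and $Z$ in \eqref{eq:mono}.

Let $e_k^\pm$, $1\le k\le K$, be the excesses in the cells. Let $e_0^-$ refer to the state at the wall, and $e^\pm_{K+1}$ to the state behind the leading shock. By Lemma \ref{lem:max}, $E$ is the largest excess in a cell, and
\begin{equation}\label{eq:ghost}
e_0^-\le e_1^+,\qquad e^-_{K+1}\le e_K^-,\qquad e_{K+1}^+\le\mu e_K^- .
\end{equation}
The same lemma shows that the sampled layer states satisfy
\begin{equation}\label{eq:transport}
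\tilde e_k^+\le\max\{e_k^+,e_{k+1}^+\},\qquad\tilde e_k^-\le\max\{e_{k-1}^-,e_k^-\},
\end{equation}
where $e^+_{K+2}:=0$. For $k\le K$, an inward step gives $\tilde e^+_k\le e^+_{k+1}$, and an outward step gives $\tilde e_k^-\le e_{k-1}^-$. In particular, sampling does not increase $E$. This completes the proof of \eqref{eq:mono}.

2. Group the parts of the block $J_m$ into $\lceil1/\eps\rceil$ consecutive pairs, and consider one pair. At a level $j$, let $l_1(j)$ be the number of inward steps $j'\ge j$ in the first part. Let $l_2(j)$ be the number of outward steps $j'\ge j$ in the second part. Give weight $\mu$ to a $1$-rarefaction wave at node $i$ if $i\le l_1(j)$, and to a $2$-rarefaction wave at node $i$ if $i+l_2(j)\ge\bar K_m$. Give weight $1$ to all other rarefaction waves. By Lemma \ref{lem:equi}, all weights are $\mu$ at the start of the pair. At its end all weights are $1$.

The weight of a piece does not increase when it is assigned to its next node. Indeed, whenever $l_1$ or $l_2$ drops by one, all inner waves of the corresponding family move. If a $1$-wave of weight $\mu$ reaches the wall, the step lies in the first part, so the reflected $2$-wave also has weight $\mu$. By Lemma \ref{lem:int}, the weighted sum of the strengths can therefore increase only through decreases of $\theta_\rw$ and through source steps. Apart from these two contributions, $P$ is multiplied by at most $\mu$ over the pair.

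3. The same holds for $E$. We omit the source errors, which simply add to all the bounds. Let $E_0$ be the value of $E$ at the start of the pair. By \eqref{eq:ghost}, \eqref{eq:transport}, and induction, after $l$ inward steps we have $e_k^+\le\mu E_0$ in all layer cells with $k>\bar K_m-l$. So this bound holds in all layer cells from the end of the first part onward. From then on, $e_0^-\le\mu E_0$. After $l$ further outward steps, $e_k^-\le\mu E_0$ in all layer cells with $k\le l$. Hence $E\le\mu E_0$ at the end of the pair.

At the start of the block, $P\le2$ and $E\le C_*$. Since $\mu^{\lceil1/\eps\rceil}\le e^{-\kappa/\eps}\le C_*\eps^2$, iteration over the pairs proves \eqref{eq:decay}.
\end{proof}

Suppose that a block has been completed, and let $V=V^++V^-$ for that block. Take $\theta_*$ to be the minimum of $\theta_\rw$ on it. By \eqref{eq:decay} and \eqref{eq:slice}, $\theta_\rs\ge\theta_\rw-V-\eps$ at its final level. With \eqref{eq:balance}, we obtain at that level
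\begin{equation}\label{eq:end}
P\le V+\eps,\qquad S\le2V+2\eps .
\end{equation}
At level $0$ we have $P=S=0$.

\begin{proposition}\label{prop:adm}
If $M_\infty$ is large and $\vp^0$ is small, depending only on $\gamma$ and $b$, then all levels are admissible. Moreover, let $V$ be the variation of $\theta_\rw$ over the current and the preceding block. Then all layer states satisfy
\begin{equation}\label{eq:localest}
|\theta-\theta_\rw|+|\eta(\nu)-\theta_\rw|\le C(V+\eps).
\end{equation}
\end{proposition}

\begin{proof}
Fix a small $\delta>0$. There is $d>0$ with two properties. First, the variation of $\vartheta$ on $(0,d]$ is at most $\delta$. Second, on every interval $[\ell,(1+d)\ell]$, the variation of $\vartheta$ apart from its largest jump is at most $\delta$. Indeed, if the second property failed for all $d$, a sequence of offending intervals would shrink to a point or escape to $0$ or $\infty$. This is impossible because $|\dd\vartheta|$ is a finite measure.

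Take $M_\infty$ so large that $2\eps\le\delta$ and that $\ell^n$ grows by a factor less than $1+d$ over three blocks. Take $\vp^0$ so small that $\ell^n\le d$ on the first two blocks.

Suppose that the levels up to $n$ are admissible, with $\vp^n\in J_m$, and consider level $n+1$. For $\theta_*=\theta_-$ we have $E^0=0$, and Proposition \ref{prop:block} gives $E^{n+1}\le2\eps$. Thus $\eta(\nu)\ge\theta_--\delta$ for all layer states, and in particular $\theta_\rs\ge\theta_--\delta$. For the other bounds there are two cases.

\emph{Case 1: the total decrease of $\theta_\rw$ since the start of $J_{m-1}$ is at most $\delta$.} If $m=0$, we count from level $0$. This case includes $m\le1$. By Proposition \ref{prop:block}, $P^{n+1}\le2\delta$. Then \eqref{eq:slice} gives
\[
\theta_--3\delta\le\theta\le\theta_++2\delta,\qquad\eta(\nu)\le\theta_++4\delta .
\]

\emph{Case 2: this decrease exceeds $\delta$.} Then the largest jump met since the start of $J_{m-2}$ is downward, and it is met after the start of $J_{m-1}$. So $\theta_\rw$ varies by at most $\delta$ on $J_{m-2}$, and afterward its total increase is at most $\delta$. By \eqref{eq:end}, at the start of $J_{m-1}$ we have $P\le2\delta$, $S\le4\delta$, and $\theta_\rs\le\theta_++2\delta$. By \eqref{eq:mono}, at level $n+1$,
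\[
S\le6\delta,\qquad\theta_\rw+P\le\theta_++4\delta,\qquad Z\le-N(\theta_++2\delta)+8\delta/\kappa .
\]
By \eqref{eq:slice}, $\theta_--6\delta\le\theta\le\theta_++4\delta$ and $\nu\ge N(\theta_++2\delta)-C\Lambda\delta$. Since $-\eta'\le C/\Lambda$ on $I$, it follows that $\eta(\nu)\le\theta_++C\delta$ when $\delta$ is small.

The constant $C$ does not depend on $\delta$ or $M_\infty$. So we can fix $\delta$ such that level $n+1$ is admissible in both cases. Finally, \eqref{eq:end} and \eqref{eq:mono} give $P+S\le C(V+\eps)$. Now \eqref{eq:localest} follows from \eqref{eq:across} and \eqref{eq:balance}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(i)--(ii)}\label{sec:conv}
Fix $M_\infty$ as in Proposition \ref{prop:adm}.

1. \emph{Consistency.} Let $y^h=y^n$ on the $n$-th strip, and let $\ell^h$ interpolate the $\ell^n$ linearly. The weak form of \eqref{eq:lag}, with its boundary condition, is
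\begin{equation}\label{eq:weak}
\iint\Big(g\zeta_\vp-f(y\zeta)_\psi+\frac Gy\zeta\Big)\dd\psi\dd\vp=\int(y\zeta)|_{\psi=0}\,\frac{\dd}{\dd\vp}z_b(\ell(\vp))\,\dd\vp
\end{equation}
for $\zeta\in C_c^\infty((0,\infty)\times[0,\infty))$. Let $\zeta$ be supported in $\vp^0<\vp<X$. Insert $(U^h,y^h,\ell^h)$ and integrate by parts in each strip.

Freezing $y^h$ at the nodes and discretizing the source cost $O(h)$, because $y^n$ is Lipschitz and $U^h$ has bounded variation. At the wall, $f=e^{\ii\vartheta(\ell^n)}/q_\rw^n$. This differs from $\frac{\dd}{\dd\vp}z_b(\ell^h)$ by $O(h)\,T.V.\,\vartheta$ in $L^1$. What remains is the sum of the sampling errors
\[
\int\zeta(\vp^{n+1},\psi)\big(g(U^h(\vp^{n+1}-,\psi))-g(\tilde U(\psi))\big)\dd\psi .
\]

We treat these as in \cite{Glimm}. Let the $\omega_n$ be independent and uniformly distributed. Stop the scheme at the first level that is inadmissible or violates \eqref{eq:R1}, and set the later errors equal to zero. Replacing $\zeta$ by its cell averages changes each error by $O(h^2)$. The modified errors are martingale differences of size $O(h)$, and there are $O(1/h)$ of them. Their sum therefore has variance $O(h)$. Along a subsequence $h\to0$, it tends to zero almost surely for all $\zeta$ in a countable dense family.

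Almost every sequence is equidistributed. For such a sequence, Proposition \ref{prop:adm} shows that the scheme does not stop before $X$ when $h$ is small. The same argument, with Lemma \ref{lem:ent}, shows consistency in the open quadrant with the inequality
\begin{equation}\label{eq:entineq}
\partial_\vp H_1-y\,\theta_\psi\le\nabla H_1\cdot G/y .
\end{equation}

2. \emph{Compactness.} Across an inner wave, $|\Delta q|\le C|\Delta\nu|/\Lambda\le C|\Delta\theta|$. So the velocity has variation at most $C$ in $\psi$. On compact subsets of $\vp>0$, each step changes $U^h$ by $O(\Delta\vp^n)$ in $L^1(\dd\psi)$, uniformly in $\vp^0$ and $X$.

Let $\vp^0\to0$ and $X\to\infty$. At each stage choose $(\omega_n)$ and $h$ so that the errors in Step 1 and in \eqref{eq:count} for $\mathcal I=(0,p_2)$ tend to zero. By Helly's theorem, along a subsequence, $U^h\to U$ in $L^1_{\rm loc}$ with $U\in BV_{\rm loc}$. Also $\ell^h\to\ell$ and $hK^n\to\psi_\rs$ locally uniformly, where $\ell$ and $\psi_\rs$ are locally Lipschitz and nondecreasing. Both $y^h$ and $y^h_\psi$ converge in $L^1_{\rm loc}$, with local uniform bounds.

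The limit satisfies \eqref{eq:weak}, \eqref{eq:entineq}, $(y^2/2)_\psi=\im g$, and $y|_{\psi=0}=\im z_b(\ell)$. It equals $U_\infty$ for $\psi>\psi_\rs(\vp)$. For $\psi<\psi_\rs(\vp)$, it inherits the bounds of Lemma \ref{lem:geom} and Proposition \ref{prop:adm}.

3. \emph{Recovery of $z$.} Suppose that a function $F$, with locally Lipschitz boundary value $F_0$, satisfies
\[
\iint(F_\psi\zeta_\vp-k\zeta_\psi)=\int F_0'\,\zeta|_{\psi=0}\qquad\text{for all }\zeta.
\]
Integration by parts gives $\iint(F\zeta_{\psi\vp}+k\zeta_\psi)=0$. Since $\zeta_\psi$ is an arbitrary test function, $F_\vp=k$.

Because $\im G/y=y_\psi\im f$, the imaginary part of \eqref{eq:weak} has this form with $F=y^2/2$ and $k=y\im f$. Hence $y_\vp=\im f$, and $y$ is locally Lipschitz. Now define $z=z_b(\ell(\vp))+\int_0^\psi g/y$, so that $\im z=y$. Using $\zeta/y$ as test function in \eqref{eq:weak}, we obtain the same form with $F=z$ and $k=f$. Thus \eqref{eq:z} holds.

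In the region $\psi>\psi_\rs$, \eqref{eq:z} shows that $x-\vp$ and $y^2-2\psi$ are constant. Both constants vanish, since $\psi_\rs\le C\vp^2$ and $|z(\vp,\psi_\rs)|\le C\vp$. So the front is mapped onto the graph of $\chi(x)=\sqrt{2\psi_\rs(x)}$. It is Lipschitz because $\psi_\rs'\le C\vp$ and $\chi\ge x/C$.

4. \emph{Return to the physical plane.} Since $x_\vp=\cos\theta/q\in[1/C,C]$, the map $(\vp,\psi)\mapsto(x,\psi)$ is a locally bi-Lipschitz homeomorphism of the quadrant. For fixed $x$, we have $\partial y/\partial\psi=1/(y\rho q\cos\theta)>0$, and $y$ runs from $b(x)$ to $\infty$. Therefore $z$ is a locally bi-Lipschitz homeomorphism onto $\Omega$.

Its inverse satisfies $\nabla\vp=U$ and $\nabla\psi=y\rho(-v,u)$. Moreover, $\psi=0$ on the body and $\psi=y^2/2$ on $x=0$. This gives Definition \ref{def:sol}(i). Restricting \eqref{eq:entineq} to the jump set and applying Lemma \ref{lem:ent} gives Definition \ref{def:sol}(ii). The thickness bound follows from
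\[
Cx^2\ge\tfrac12\chi^2=\int_b^\chi y\rho u\,\dd y\ge C^{-1}\eps^{-4}x\,(\chi-b),
\]
and the middle identity also shows that $\chi>b$. This proves (i).

In the layer, $|z-z_b(\ell(\vp))|\le C\eps^4\vp$. Two blocks correspond to an arc of the body of length at most $C\eps^2\vp$. Hence \eqref{eq:localest} gives in the limit
\begin{equation}\label{eq:tangent}
|\theta-\theta_b(x)|+|\eta(\nu)-\theta_b(x)|\le C\big(\eps+T.V.\{\theta_b;[(1-\eps)x,(1+\eps)x]\}\big).
\end{equation}
Since $|q-\cos\eta|\le C\eps^4$, this proves (ii). \qed

\section{Asymptotic Behavior of Global Entropy Solutions}\label{sec:asym}

We prove Theorem \ref{thm:main}(iii) by the relative entropy method of Dafermos and DiPerna; see \cite{Daf}. A second entropy, multiplied by a weight that is linear across the layer, turns the loss at the leading shock into decay in the interior.

\smallskip
1. \emph{Self-similar variables.} Let $U^0=(\theta^\infty,N(\theta^\infty))$, and let $\rho_0\ge\eps^{-4}$ and $\tau_0$ be the values of $\rho$ and $\tau$ at $U^0$. By \eqref{eq:tangent}, for large $\vp$ all states in the layer are within $C_*\eps$ of $U^0$ in the variables $(\theta,\nu)$.

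In this section, $g$ and $G$ stand for $\rho_0g$ and $\rho_0G$. Let $\mathcal N$ be the disk of radius $\eps^{1/2}$ about $g(U^0)$. We have
\[
\dd g=g(\ii\,\dd\theta+\tau^{-1}\dd\nu),\qquad\dd f=f(\ii\,\dd\theta-\tau\,\dd\nu),\qquad\frac{\dd M}{\dd\nu}=M\tau\Big(1+\frac{\gamma-1}2M^2\Big).
\]
Hence, on $\mathcal N$, the maps between $(\theta,\nu)$, $g$, and $f$ have derivatives up to third order bounded by $C_*$. The ratios $\rho/\rho_0$ and $\tau/\tau_0$ differ from $1$ by at most $C_*\eps^{1/2}$ there.

Put $t=\ln\vp$, $\xi=\psi/\psi_\rs(\vp)$, $Y=y/\vp$, and $Y_\rs=Y|_{\xi=1}=\chi(\vp)/\vp$. Then $1/C\le Y\le C$. Let $\sigma(\nu)$ be the value of $\sigma_1$ for the shock from $U_\infty$ to $(\eta(\nu),\nu)$. Explicitly, $\sigma=(1-q\cos\eta)/(q\sin\eta)$, so $|\sigma'|\le C_*$. By \eqref{eq:z} and the jump relations, the traces satisfy, for almost every $t$,
\begin{equation}\label{eq:trace}
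\theta|_{\xi=0}=\vartheta(\ell),\qquad\theta|_{\xi=1}=\eta(\nu_\rs),\qquad\frac{\dd Y_\rs}{\dd t}=\sigma(\nu_\rs)-Y_\rs,
\end{equation}
where $\nu_\rs=\nu|_{\xi=1}$. For $0<\xi<1$, system \eqref{eq:lag} becomes
\begin{equation}\label{eq:ss}
g_t-a_1\xi g_\xi-\rho_0a_2f_\xi=\frac GY,\qquad Y^2=Y_\rs^2\Big(1-\frac1{\rho_0}\int_\xi^1\im g\Big),
\end{equation}
with $a_1=2\sigma(\nu_\rs)/Y_\rs$ and $a_2=2Y/Y_\rs^2$. Note that $\rho_0|\partial_\xi a_2|\le C$.

\smallskip
2. \emph{The stationary solution.} For $|\nu^1-N(\theta^\infty)|\le\eps$, prescribe $\bar U(1)=(\eta(\nu^1),\nu^1)$ and $\bar Y_\rs=\sigma(\nu^1)$. The stationary form of \eqref{eq:ss} is a system of ordinary differential equations for $(\bar g,\bar Y)$, in which
\[
\big(2\xi+\rho_0\bar a_2\nabla_gf(\bar g)\big)\bar g_\xi=-\bar G/\bar Y.
\]
Its solution exists on $[0,1]$, stays in $\mathcal N$, and satisfies $|\bar g_\xi|\le C_*/\rho_0$. Hence $|\bar\theta(0)-\eta(\nu^1)|\le C_*\eps^4<\kappa\eps$. By the intermediate value theorem, we can choose $\nu^1$ so that $\bar\theta(0)=\theta^\infty$.

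Write $\mathbf u=(u_1,u_2)=(\theta-\bar\theta,\nu-\bar\nu)$ and $d=Y_\rs-\bar Y_\rs$, and let $\|\cdot\|$ be the norm of $L^2(0,1)$. The function $\bar g$ satisfies the first equation of \eqref{eq:ss}, with the coefficients $a_1,a_2,Y$ of the actual solution, up to a residual $\mathcal R$ on the right side. Since $\rho_0|\bar g_\xi|\le C_*$,
\begin{equation}\label{eq:res}
|\mathcal R|\le C_*\big(|d|+\|\mathbf u\|+|\mathbf u(t,1)|\big).
\end{equation}

\smallskip
3. \emph{Two entropies.} We use the pairs
\[
\nabla H_1=\ii qe^{\ii\theta},\quad\Phi_1=\theta;\qquad\qquad H_2=-\theta,\quad\dd\Phi_2=-\frac\rho{\rho_0}\frac{\dd q}q .
\]
The second is an entropy pair because $\nabla H_2=(\rho/\rho_0)qe^{\ii\theta}$. Define
\[
H^\rel=H-\bar H-\nabla H(\bar g)\cdot(g-\bar g),\qquad\Phi^\rel=\Phi-\bar\Phi-\nabla H(\bar g)\cdot(f-\bar f).
\]
Explicitly,
\[
\Phi_1^\rel=u_1-\frac{\bar q}q\sin u_1,\qquad
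\Phi_2^\rel=-\int_{\bar q}^q\frac\rho{\rho_0}\frac{\dd q}q-\frac{\bar\rho}{\rho_0}\Big(\frac{\bar q}q\cos u_1-1\Big).
\]
Taylor expansion gives, with errors at most $C_*\eps^{1/2}|\mathbf u|^2$,
\begin{equation}\label{eq:quad}
H_1^\rel\approx\tfrac12|\mathbf u|^2,\quad\Phi_1^\rel\approx\tau_0u_1u_2,\quad H_2^\rel\approx\tau_0^{-1}u_1u_2,\quad\Phi_2^\rel\approx\tfrac12|\mathbf u|^2 .
\end{equation}
Let $\alpha=\kappa\tau_0/4$. Then $H_1+\alpha\xi H_2$ is strictly convex on $\mathcal N$ for each $\xi\in[0,1]$, and
\[
\tfrac14\|\mathbf u\|^2\le\mathcal E(t):=\int_0^1\big(H_1^\rel+\alpha\xi H_2^\rel\big)\dd\xi\le\|\mathbf u\|^2 .
\]

By the chain rule for $BV$ functions \cite{Volpert}, the measures
\[
\mathfrak m_i=\partial_tH_i-a_1\xi\partial_\xi H_i-\rho_0a_2\partial_\xi\Phi_i-\nabla H_i\cdot G/Y
\]
are concentrated on the jump set. Almost every jump is a shock. Its shock curve is monotone in $\theta$ and $\nu$, and so lies in $\mathcal N$. Lemma \ref{lem:ent} therefore gives $\mathfrak m_1+\alpha\xi\mathfrak m_2\le0$.

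\smallskip
4. \emph{Decay.} For either pair, the symmetry of $\nabla^2H\,\nabla_gf$ gives
\begin{align*}
&\partial_tH^\rel-a_1\xi\partial_\xi H^\rel-\rho_0a_2\partial_\xi\Phi^\rel\\
&\quad=\mathfrak m+\rho_0a_2\nabla^2H(\bar g)\bar g_\xi\cdot\big(f-\bar f-\nabla_gf(\bar g)(g-\bar g)\big)-\nabla^2H(\bar g)\mathcal R\cdot(g-\bar g)\\
&\qquad+Y^{-1}\big\{(\nabla H(g)-\nabla H(\bar g))\cdot G-\nabla^2H(\bar g)\bar G\cdot(g-\bar g)\big\}.
\end{align*}
The terms after $\mathfrak m$ are bounded by $C_*(|\mathbf u|^2+|\mathbf u||\mathcal R|)$. Add the identity for $H_1$ to $\alpha\xi$ times the identity for $H_2$, and integrate in $\xi$. In the sense of distributions,
\[
\mathcal E'\le\rho_0\Big[a_2\big(\Phi_1^\rel+\alpha\xi\Phi_2^\rel\big)\Big]_{\xi=0}^{\xi=1}-\rho_0\alpha\int_0^1a_2\Phi_2^\rel\,\dd\xi
+C_*\big(\|\mathbf u\|^2+|\mathbf u(t,1)|^2+\|\mathbf u\|\|\mathcal R\|\big).
\]

At $\xi=1$, both $U$ and $\bar U$ lie on the shock polar, so $u_1=-ku_2$ with $k\in[\kappa,1]$. By \eqref{eq:quad}, $\Phi_1^\rel+\alpha\Phi_2^\rel\le-\alpha|\mathbf u|^2$ there. At $\xi=0$, we have $|\Phi_1^\rel|\le C|u_1|=C|\vartheta(\ell)-\theta^\infty|$. By \eqref{eq:trace}, $(d^2)'\le-\frac32d^2+C_*|\mathbf u(t,1)|^2$. With \eqref{eq:res} and Young's inequality, we obtain
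\[
(\mathcal E+d^2)'\le-\Big(\frac{\rho_0}{C_*}-C_*\Big)\big(\|\mathbf u\|^2+|\mathbf u(t,1)|^2\big)-d^2+C\rho_0|\vartheta(\ell)-\theta^\infty| .
\]
By \eqref{eq:small}, the first factor exceeds $1$ for large $M_\infty$. Thus
\[
(\mathcal E+d^2)'\le-(\mathcal E+d^2)+C\rho_0|\vartheta(\ell)-\theta^\infty|.
\]
The last term tends to zero as $t\to\infty$. Hence $\|\mathbf u\|\to0$, and $\chi(x)/x\to s_\infty:=\bar Y_\rs$.

\smallskip
5. \emph{The limit in the physical plane.} The maps $z_R(\vp,\psi)=z(R\vp,R^2\psi)/R$ are locally bi-Lipschitz, uniformly in $R$. In the layer,
\[
z=\vp+\ii\chi(\vp)-\int_\psi^{\psi_\rs}\frac g{\rho_0y}\,\dd\psi'.
\]
So Step 4 shows that $z_R$ converges locally uniformly to a map $\bar z$ with $\bar z(R\vp,R^2\psi)=R\bar z(\vp,\psi)$. This map takes $\psi=0$ to the ray of angle $\theta^\infty$, and $\xi=1$ to the ray $y=s_\infty x$.

Extend $\bar U$ by $U_\infty$ for $\xi>1$. Then $U(R\vp,R^2\psi)\to\bar U$ in $L^1_{\rm loc}$, and $\bar U$ is piecewise smooth. It follows that $U(Rx,Ry)\to U_{\rm TM}:=\bar U\circ\bar z^{-1}$ in $L^1_{\rm loc}$. By boundedness, the convergence holds in $L^p_{\rm loc}$ for all $p<\infty$.

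The limit is a weak solution of \eqref{eq:pde} that is constant on rays. It is smooth and supersonic between the cone and the conical shock, and tangent to the cone. It is therefore a supersonic Taylor--Maccoll flow. This completes the proof of Theorem \ref{thm:main}. \qed

\end{document}
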